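\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dbar}{\bar\partial}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1. #2}\ }
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Disks with Prescribed Mean Curvature and Contact Angle]{A Short Proof of the Existence of Disks with Prescribed Mean Curvature and Contact Angle in Arbitrary Codimension}
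\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao and Zhu on min-max disks and spheres whose mean curvature and contact angle are prescribed by a $2$-form. The proof includes the bound on the total Morse index and the Euclidean version of the theorem. It uses the perturbation $\varepsilon\int|\nabla u|^4$ and never takes a second derivative of a perturbed critical point. No estimates for oblique derivative problems, Pohozaev identities or spectral theory are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Sacks-Uhlenbeck \cite{SU} found minimal spheres as limits of critical points of a perturbed Dirichlet energy. Their method was carried over to free boundary minimal disks by Struwe \cite{St84} and, with Morse index bounds in any codimension, by Fraser \cite{Fr}. When the mean curvature is not zero, the functional no longer controls the Dirichlet energy. Struwe \cite{St88} recovered this control for almost every value of a parameter by a monotonicity argument. The two methods were combined by Cheng-Zhou \cite{CZ} for constant mean curvature spheres, by Cheng \cite{Ch24,Ch26} for free boundary and capillary disks in $\R^3$, and by Gao-Zhu \cite{GZ24} for $H$-spheres of any codimension.

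Recently Gao-Zhu \cite{GZ} treated disks of any codimension with a variable contact angle. To our knowledge theirs is the only proof of this result. Like \cite{Ch26}, it first shows that the perturbed critical points are classical solutions of a quasilinear system with an oblique boundary condition, and then estimates their second derivatives uniformly. We show that this part of the theory can be left out, and that the remaining steps have short proofs.

\subsection{Settings and Main Results}
Let $D\subset\C$ be the closed unit disk. Let $(N,h)$ be a Riemannian $n$-manifold, isometrically embedded in some $\R^L$, and let $\K\subset N$ be a smooth closed submanifold of dimension $1\le k\le n-1$. For a $2$-form $\tau$, we write $|\tau|$ for the maximum of $|\tau(X,Y)|$ over unit vectors $X,Y$. Fix a $2$-form $\omega$ of class $C^2$ on $N$ whose restriction to $\K$ satisfies
\begin{equation}\label{eq:comass}
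|\iota_\K^*\omega|\le1,
\end{equation}
and define $H$ by $\langle X,H(Y,Z)\rangle=d\omega(X,Y,Z)$. For $\lambda\in(0,1)$ put
\[
E(u)=\frac12\int|\nabla u|^2,\qquad E^{\lambda\omega}(u)=E(u)+\lambda\int u^*\omega .
\]
Under the constraint $u(\partial D)\subset\K$, the Euler-Lagrange system of $E^{\lambda\omega}$ is
\begin{align}
(\Delta u)^\top&=\lambda H(u_{x^1},u_{x^2})&&\text{in }D,\label{eq:interior}\\
\langle u_r,V\rangle&=\lambda\omega(u_\theta,V)\quad\text{for all }V\in T_u\K&&\text{on }\partial D,\label{eq:boundary}
\end{align}
where $\top$ is the projection onto $TN$. Condition \eqref{eq:boundary} is the contact angle condition given by $\lambda\omega$.

A \emph{$\lambda H$-disk} is a $C^2$ map $(D,\partial D)\to(N,\K)$ satisfying \eqref{eq:interior} and \eqref{eq:boundary}. A \emph{$\lambda H$-sphere} is a $C^2$ map $S^2\to N$ satisfying \eqref{eq:interior} in oriented conformal coordinates. Such a map is \emph{branched immersed} if it is weakly conformal and at every point $z_0$ one has $u_z=(z-z_0)^l(b+o(1))$ with an integer $l\ge0$ and $b\ne0$. Its \emph{Morse index} $\Ind(u)$ is the supremum of the dimensions of spaces of $W^{1,2}$ sections of $u^*TN$, tangent to $\K$ on the boundary, on which $\delta^2E^{\lambda\omega}(u)$ is negative definite.

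\begin{theorem}[{Gao-Zhu \cite[Theorem 1.2.1]{GZ}}]\label{thm:1}
Let $N$ be closed, let \eqref{eq:comass} hold, and suppose that $\pi_{k_0}(N,\K,p)\ne0$ for some $k_0\ge3$ and $p\in\K$. For almost every $\lambda\in(0,1)$ there is a nonconstant branched immersed $\lambda H$-disk or $\lambda H$-sphere of Morse index at most $k_0-2$. Moreover, if $v^1,\dots,v^m$ are all the nonconstant disks and spheres produced by the min-max sequence, then $m\ge1$ and
\begin{equation}\label{eq:total}
\Ind(v^1)+\dots+\Ind(v^m)\le k_0-2 .
\end{equation}
\end{theorem}

As in \cite{GZ}, the list $v^1,\dots,v^m$ consists of all the bubbles, together with the weak limit if that is nonconstant. It is defined precisely in Section~\ref{sec:proof1}.

\begin{theorem}[{Gao-Zhu \cite[Theorem 1.2.2]{GZ}}]\label{thm:2}
Let $N=\R^n$ with $n\ge3$, and let $\K$ be a closed hypersurface with $\pi_{n-1}(\K)\ne0$. Let $\Omega'$ be a smooth bounded convex domain with $\K\subset\overline{\Omega'}$, and let $\kappa_1\le\dots\le\kappa_{n-1}$ be the principal curvatures of $\partial\Omega'$. Assume \eqref{eq:comass} and
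\[
|H|<\Lambda_0:=\min_{\partial\Omega'}(\kappa_1+\kappa_2)\quad\text{on }\overline{\Omega'} .
\]
For almost every $\lambda\in(0,1)$ there is a nonconstant branched immersed $\lambda H$-disk in $\overline{\Omega'}$ of Morse index at most $n-2$.
\end{theorem}

In \cite{GZ} the form $\omega$ is of class $C^3$. Here $C^2$ is enough. The energy identity \cite[Theorem 7.1.1]{GZ} is a separate statement about the perturbation used there, and we neither use nor reprove it.

\subsection{Outline of Proofs}
We keep the general plan of \cite{Ch26,GZ}: perturb, apply min-max and monotonicity, and rescale. The perturbed functional is
\[
F_\varepsilon(u)=E^{\lambda\omega}(u)+\frac\varepsilon4\int|\nabla u|^4 .
\]
It changes the boundary condition, which is harmless because we use only the weak form of its Euler-Lagrange system. In a small chart of $N$, its integrand is strictly convex in $\nabla u$ up to a null Lagrangian. The proof then has four parts.

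\begin{enumerate}
\item \emph{One monotonicity argument gives two bounds.} We tie $\varepsilon$ to $\lambda$ by $\varepsilon=\lambda\ee^{-j\lambda}$. Struwe's argument \cite{St88} in the variable $\lambda$ then bounds $E(u_j)$ and also gives $\varepsilon_j\int|\nabla u_j|^4\to0$. The second fact removes the perturbation at every bubble scale, a task for which \cite{GZ} uses Pohozaev identities. For earlier uses of monotonicity to make a perturbation small, see Lamm \cite{La} and the two-parameter arguments in \cite{GL,GZ}.

\item \emph{The index bound comes from Taylor's formula.} We push a sweepout along negative directions, one chart at a time. The dimension count behind this is that of Lazer-Solimini \cite{LS}, Fang-Ghoussoub \cite{FG} and Marques-Neves \cite{MN}; see Michelat \cite{Mi} for its combination with monotonicity under a Fredholm hypothesis. Our version applies to any $C^2$ functional with the Palais-Smale property, so the critical points need not be smooth.

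\item \emph{Compactness needs only first derivatives.} Caccioppoli's inequality and Gehring's lemma give a uniform $W^{1,q}$ bound with $q>2$, by the method of Giaquinta-Modica \cite{GM}. (Higher integrability is also the route to uniform estimates in the $n$-harmonic problem; see Di Matteo-Lamm \cite{DL}.) Convexity then gives convergence in $C^0\cap W^{1,2}$. This is enough to pass both the first and the second variation to the limit.

\item \emph{Regularity is proved only for the limit.} A suitable matrix multiple $\psi$ of $v_z$ is real on the boundary and satisfies $|\dbar\psi|\le C|\psi|^2$. Reflecting $\psi$ turns boundary points into interior points. We take this device from M\"uller's work on $H$-surfaces in $\R^3$ \cite{Mu08}, \cite[Lemma 1]{Mu20}. We write it in any codimension and use it also to remove singularities.
\end{enumerate}

\subsection{Organizations}
Section~\ref{sec:var} sets up the perturbed functional. Section~\ref{sec:reg} proves regularity for the unperturbed problem. Section~\ref{sec:minmax} constructs the perturbed critical points, and Section~\ref{sec:compact} studies their limits. The two theorems are proved in Section~\ref{sec:exist}. No result of \cite{GZ} is used.

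\section{Variational Properties of the Perturbed Functional}\label{sec:var}

In this section we list the standard tools, write the functional in a locally convex form, and check the Palais-Smale condition. Until the end of Section~\ref{sec:proof1} we assume \eqref{eq:comass} and that
\begin{equation}\label{eq:standing}
\text{either $N$ is closed, or $N=\R^n$ and $\omega$ has compact support.}
\end{equation}
Positive constants $c,C$ may depend on $N,\K,\omega,\lambda$, but not on the perturbation parameter.

\subsection{Notation and Standard Tools}
Let $\HH$ be the closed upper half plane. The letter $G$ stands for $\HH$ or $\C$, so $\partial G$ is $\R$ or empty. Open disks are written $B_r(x)$, and $G_r(x)=G\cap B_r(x)$ for $x\in G$. If $U$ is relatively open in $D$ or $G$, its \emph{free boundary} is $U\cap\partial D$ or $U\cap\partial G$. All maps $U\to N$ are required to send the free boundary into $\K$. We write $\osc_Uu$ for the diameter of $u(U)$ in $\R^L$, and we set $\dbar=\partial_{x^1}+\ii\partial_{x^2}$.

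Besides the Sobolev inequalities and basic facts about the Laplacian, we use the following classical results.

\begin{enumerate}
\item[(T1)] \emph{Deformation lemma} \cite[Chapter II, Theorem 3.11]{StB}. Let $J$ be a $C^1$ function with the Palais-Smale property on a complete smooth Finsler manifold. Let $\mathcal U$ be a neighborhood of its critical set at a level $w$, and let $\bar s>0$. There are $s\in(0,\bar s)$ and a homotopy from the identity to a map $\Psi$ which fixes $\{|J-w|\ge\bar s\}$ and does not increase $J$, such that $\Psi(\{J<w+s\}\setminus\mathcal U)\subset\{J<w-s\}$.

\item[(T2)] \emph{Gehring's lemma} \cite[Chapter V, Proposition 1.1]{Gi}. Let $0\le g\in L^2(B_R)$ satisfy
$\int_{B_r(x)}g^2\le br^{-2}\big(\int_{B_{8r}(x)}g\big)^2$ whenever $B_{8r}(x)\subset B_R$. Then
$R^{1-2/q}\|g\|_{L^q(B_{R/2})}\le C\|g\|_{L^2(B_R)}$, where $q>2$ and $C$ depend only on $b$. (A covering argument reduces the ratio $8$ to the usual ratio $2$.)

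\item[(T3)] \emph{Estimates for $\dbar$.} A function $g$ with compact support in $B_1$ is the convolution of $\dbar g$ with $1/(2\pi z)$. Hence $C_s\|\dbar g\|_{L^s}$ bounds the norm of $g$ in $L^{2s/(2-s)}$ if $1<s<2$, and in $C^{0,1-2/s}$ if $2<s<\infty$. Also $\|\nabla g\|_{L^2}=\|\dbar g\|_{L^2}$ for compactly supported $g$ on the plane or on a flat cylinder.

\item[(T4)] \emph{Schauder regularity} \cite[Corollary 8.36]{GT}. Let $g\in W^{1,2}(G_r(x))$ vanish on $\partial G$ and solve $\Delta g=\operatorname{div}Y$ with $Y\in C^{0,\alpha}$. Then $g\in C^{1,\alpha}_{\rm loc}(G_r(x))$.

\item[(T5)] \emph{Similarity principle} \cite[Theorem 2.2]{FHS}. A Lipschitz $\C^n$-valued function with $|\dbar\psi|\le C|\psi|$ is locally the product of a continuous invertible complex matrix and a holomorphic vector.
\end{enumerate}

\subsection{Local Decomposition of \texorpdfstring{$\omega$}{omega} and the Perturbed Functional}
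Fix $\lambda\in(0,1)$. For a continuous weight $a=a(x)\ge0$ define
\[
F_a(u)=E^{\lambda\omega}(u)+\frac14\int a|\nabla u|^4,\qquad e_a(\xi)=|\xi|^2+a|\xi|^4 .
\]
A $W^{1,4}$ map is \emph{critical} for $F_a$ on $U$ if $\delta F_a(u)$ vanishes on all compactly supported $W^{1,4}$ vector fields along $u$ that are tangent to $\K$ on the free boundary.

Around $y_0\in N$ choose coordinates $y=(y',y'')\in\R^k\times\R^{n-k}$ that are orthonormal at $y_0$, and write $\lambda\omega(y_0)=\sum_{\mu<\nu}b_{\mu\nu}\,dy^\mu\wedge dy^\nu$. If $y_0\in\K$, arrange that $\K=\{y''=0\}$ and let $\beta$ be the part of this sum with $\nu>k$. If $y_0\notin\K$, take the coordinate patch disjoint from $\K$ and let $\beta$ be the whole sum. In both cases $\beta$ has constant coefficients, and by \eqref{eq:comass} the form $\tau=\lambda\omega-\beta$ has $|\tau(y_0)|\le\lambda$. Restrict to a relatively compact coordinate ball on which
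\[
|\tau|\le\tfrac12(1+\lambda)<1 .
\]
Finitely many such balls cover $N$. If $N=\R^n$, they cover a large ball, and we add the exterior of a smaller ball containing $\K\cup\supp\omega$, with $\beta=0$. From now on a \emph{chart} means a member of this finite family.

Let $u$ map $U$ into a chart. Call $\varphi:U\to\R^n$ \emph{admissible} if it has compact support in $U$ and $\varphi''=0$ on the free boundary. If the free boundary is not empty, every term of $\beta$ contains a factor $dy^\nu$ with $\nu>k$. So Stokes' theorem gives
\begin{equation}\label{eq:null}
\int_U\big((u+\varphi)^*\beta-u^*\beta\big)=0 .
\end{equation}
Therefore
\begin{equation}\label{eq:first}
\delta F_a(u)(\varphi)=\int_Uf_\xi(x,u,\nabla u)\cdot\nabla\varphi+f_y(x,u,\nabla u)\cdot\varphi ,
\end{equation}
where, for $\xi=(\xi_1,\xi_2)$ and with norms taken in $h(y)$,
\[
f(x,y,\xi)=\tfrac12|\xi|^2+\tau_y(\xi_1,\xi_2)+\tfrac14a(x)|\xi|^4 .
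\]
The quadratic part of $f$ is at least $\frac14(1-\lambda)|\xi|^2$, and $\langle|\xi|^2\xi-|\zeta|^2\zeta,\xi-\zeta\rangle\ge\frac14|\xi-\zeta|^4$. Hence there are constants $c_0,C_0>0$, independent of $a$, with
\begin{equation}\label{eq:structure}
\begin{gathered}
f\ge c_0e_a(\xi),\qquad |f_\xi|\le C_0(|\xi|+a|\xi|^3),\qquad |f_y|\le C_0e_a(\xi),\\
\big(f_\xi(x,y,\xi)-f_\xi(x,y,\zeta)\big)\cdot(\xi-\zeta)\ge c_0e_a(\xi-\zeta).
\end{gathered}
\end{equation}
In particular, for $\bar y\in\R^n$,
\begin{equation}\label{eq:absorb}
f_\xi\cdot\xi+f_y\cdot(y-\bar y)\ge\tfrac12c_0e_a(\xi)\qquad\text{if }|y-\bar y|\le c_0/(2C_0).
\end{equation}
Fix $\delta_0>0$ so small that every subset of $N$ of diameter at most $\delta_0$ lies in a chart and has coordinate diameter at most $c_0/(4C_0)$. We also require the $\delta_0$-neighborhood of $\K$ to lie in a tubular neighborhood.

Let $\mathcal X$ be the space of $W^{1,4}$ maps $(D,\partial D)\to(N,\K)$. It is a closed smooth submanifold of $W^{1,4}(D,\R^L)$, and hence a complete Finsler manifold. As usual, local parametrizations come from the exponential map of a metric for which $\K$ is totally geodesic. For a constant $\varepsilon>0$ the functional $F_\varepsilon$ is of class $C^2$ on $\mathcal X$, because $W^{1,4}\subset C^0$.

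\begin{lemma}\label{lem:small}
Let $u\in\mathcal X$ have $\osc_Du\le\delta_0$. Then $F_\varepsilon(u)\ge c\varepsilon(\osc_Du)^4$. If $u$ is also critical for $F_\varepsilon$, it is constant.
\end{lemma}

\begin{proof}
Work in a chart containing $u(D)$, and pick $\bar y\in u(\partial D)$. Then $\varphi=u-\bar y$ is admissible on $U=D$. Applying \eqref{eq:null} to the constant map $\bar y$ gives $\int u^*\beta=0$. Thus $F_\varepsilon(u)=\int f\ge c_0\varepsilon\int|\nabla u|^4$, and Morrey's inequality gives the first claim. The second follows from \eqref{eq:first} and \eqref{eq:absorb}.
\end{proof}

\subsection{Palais-Smale Condition}
The following inequality will be used twice. Let $U$ be bounded, and let $u\in W^{1,4}$ map $U$ into a chart. Let $w\in W^{1,4}(U,\R^n)$ have $w''=0$ on the free boundary, and let $0\le\eta\in C_c^\infty(U)$. Inserting $\varphi=\eta(u-w)$ in \eqref{eq:first} and using \eqref{eq:structure}, we get
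\begin{equation}\label{eq:monotone}
\begin{split}
c_0\int\eta\,e_a(\nabla u-\nabla w)\le{}&\delta F_a(u)\big(\eta(u-w)\big)-\int\eta\,f_\xi(x,u,\nabla w)\cdot\nabla(u-w)\\
&+C_\eta\|u-w\|_{L^\infty}\int_U\big(1+a+e_a(\nabla u)\big).
\end{split}
\end{equation}

\begin{prop}\label{prop:PS}
For $\varepsilon>0$, the functional $F_\varepsilon$ satisfies the Palais-Smale condition on $\mathcal X$.
\end{prop}

\begin{proof}
Young's inequality gives $F_\varepsilon(u)\ge\frac\varepsilon8\int|\nabla u|^4-C/\varepsilon$. Since $\K$ is compact, a Palais-Smale sequence $u_j$ is bounded in $W^{1,4}$. A subsequence converges weakly and uniformly to some $u\in\mathcal X$. Each point of $D$ has a neighborhood $U$ that $u$ and all $u_j$ with large $j$ map into one chart. Apply \eqref{eq:monotone} to $u_j$ with $w=u$. The first term on the right tends to zero because the test fields are bounded in $W^{1,4}$. So does the second, because $f_\xi(x,u_j,\nabla u)$ converges strongly in $L^{4/3}$. So does the third, by uniform convergence. Hence $u_j\to u$ in $W^{1,4}$.
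\end{proof}

\section{Boundary Regularity for Critical Points of \texorpdfstring{$E^{\lambda\omega}$}{E}}\label{sec:reg}

This section concerns only the case $a=0$. We first reduce the boundary problem to an interior inequality for $\dbar$, and then read off the regularity.

\subsection{Reduction to an Interior Problem}
Let $q>2$ and $U=G_1(x_0)$. Let $v\in W^{1,q}$ map $U$ into a chart, and suppose that
\begin{equation}\label{eq:weak}
\delta F_0(v)(\varphi)=0\quad\text{for all smooth admissible }\varphi .
\end{equation}
Define $\psi:U\to\C^n$ by
\begin{equation}\label{eq:psi}
\psi_\mu=
\begin{cases}
f_{\xi_1^\mu}-\ii f_{\xi_2^\mu}=\sum_\nu(h_{\mu\nu}+\ii\tau_{\mu\nu})(v)\,(v^\nu_{x^1}-\ii v^\nu_{x^2}),&\mu\le k,\\[2pt]
v^\mu_{x^2}+\ii v^\mu_{x^1}=\ii\,(v^\mu_{x^1}-\ii v^\mu_{x^2}),&\mu>k .
\end{cases}
\end{equation}
Thus $\psi=M(v)(v_{x^1}-\ii v_{x^2})$ with a block triangular matrix $M$. The Hermitian matrix $h+\ii\tau$ is uniformly positive, since $|\tau|\le\frac12(1+\lambda)$. Hence so is its upper left $k\times k$ block. It follows that $M^{-1}$ is bounded, and $|\psi|$ is comparable to $|\nabla v|$.

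For a classical solution, the conditions on a horizontal free boundary are $f_{\xi_2^\mu}=0$ for $\mu\le k$ and $v^\mu=0$ for $\mu>k$. They make $\psi$ real there. The next lemma is the weak form of this remark.

\begin{lemma}\label{lem:reflect}
In the interior of $U$ one has $\dbar\psi=Q(v)(\nabla v,\nabla v)$, where the quadratic form $Q$ has bounded $C^1$ coefficients. If $U$ meets $\partial G$, extend $\psi$ by $\psi(\bar z)=\overline{\psi(z)}$. Then the distribution $\dbar\psi$ is a function on $B_1(x_0)$, and
\begin{equation}\label{eq:dbar}
|\dbar\psi|\le C|\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
In the interior, \eqref{eq:weak} is the weak form of \eqref{eq:interior}. In coordinates it expresses $\Delta v$ as a quadratic form in $\nabla v$, so $v\in W^{2,q/2}_{\rm loc}$ there. The first claim follows from
$\dbar\psi=M(v)\Delta v+\big(\dbar M(v)\big)(v_{x^1}-\ii v_{x^2})$.

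It remains to see that $\dbar\psi$ has no part supported on the axis. Write $\psi_\mu=Y_1-\ii Y_2$, so that
\[
\dbar\psi_\mu=\operatorname{div}Y+\ii(\partial_{x^2}Y_1-\partial_{x^1}Y_2).
\]
The real part is even in $x^2$ and the imaginary part is odd. So it suffices to test the first against even functions $\chi$ and the second against odd ones.

For even $\chi$ and $\mu\le k$, equation \eqref{eq:weak} gives $\int_UY\cdot\nabla\chi=-\int_Uf_{y^\mu}\chi$. For $\mu>k$ we have $\int_UY\cdot\nabla\chi=\int_Ud\chi\wedge dv^\mu=0$, since $v^\mu=0$ on the axis. Neither identity has a boundary term.

An odd $\chi$ vanishes on the axis. Cutting it off in the strip $|x^2|<s$ and letting $s\to0$ keeps its gradient bounded. By dominated convergence there is again no boundary term.
\end{proof}

\subsection{Main Result for Boundary Regularity}

\begin{prop}\label{prop:reg}
Let $v$ be as in \eqref{eq:weak}.
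\begin{enumerate}
\item If $\|\nabla v\|_{L^q(U)}\le1$, then $|\nabla v(x_0)|\le C_q\|\nabla v\|_{L^q(U)}$.
\item The map $v$ is of class $C^2$ on $U$, up to the free boundary.
\item Either $v$ is constant near $x_0$, or $v_z=(z-x_0)^l(b+o(1))$ with $l\ge0$ and $b\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\psi\in L^s_{\rm loc}$ with $2<s<4$. Apply (T3) to $\eta\psi$ for a cut-off function $\eta$. By \eqref{eq:dbar} we get $\psi\in L^{s'}_{\rm loc}$, where $\frac12-\frac1{s'}=2(\frac12-\frac1s)$. Start from $s=q$, lowering $s$ slightly if it ever equals $4$. After finitely many steps $s>4$, and then (T3) gives $\psi\in C^{0,\alpha}_{\rm loc}$. Each step bounds the new norm by $C(A+A^2)$, where $A$ is the previous norm on a larger disk. This proves (1).

Now $\im\psi$ vanishes on $\partial G$, and $\psi\in W^{1,2}_{\rm loc}$ by (T3). Moreover $\dbar\psi=Q(v)(\nabla v,\nabla v)$ is locally H\"older continuous on $U$ up to the free boundary. Since $\Delta\psi=(\partial_{x^1}-\ii\partial_{x^2})\dbar\psi$, (T4) gives $\im\psi\in C^{1,\alpha}_{\rm loc}(U)$. The gradient of $\re\psi$ is a linear expression in $\dbar\psi$ and $\nabla\im\psi$. Hence $\psi\in C^{1,\alpha}_{\rm loc}(U)$, which proves (2).

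Finally, the reflected $\psi$ is locally Lipschitz, so (3) follows from \eqref{eq:dbar} and (T5).
\end{proof}

\section{Construction of Nonconstant Critical Points of the Perturbed Functional}\label{sec:minmax}

In this section we define the width, prove an abstract index bound, and apply it to sweepouts chosen by monotonicity. The outcome is Proposition~\ref{prop:sequence}.

\subsection{Min-Max Construction}
Suppose $\pi_{k_0}(N,\K,p)\ne0$. Put $d=k_0-2\ge1$ and $I=[0,1]$. By the cubical description of relative homotopy groups and smooth approximation, a nonzero class is represented by a smooth map $I^d\times D\to N$ that sends $I^d\times\partial D$ into $\K$ and $\partial I^d\times D$ to $p$. View it as a map $(I^d,\partial I^d)\to(\mathcal X,p)$, and let $\mathscr A$ be its homotopy class. The elements $\gamma\in\mathscr A$ are called \emph{sweepouts}, and their values $\gamma(t)$ are called \emph{slices}.

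\begin{lemma}\label{lem:width}
For every $\lambda\in(0,1)$ and $\varepsilon>0$, one has $\inf_{\gamma\in\mathscr A}\max F_\varepsilon\circ\gamma>0$.
\end{lemma}

\begin{proof}
Suppose all slices of $\gamma\in\mathscr A$ had oscillation less than $\delta_0$. Then $(t,x)\mapsto\gamma(t)(x)$ would take values in a tubular neighborhood of $\K$, and so would represent zero in $\pi_{k_0}(N,\K,p)$. This is false. By continuity some slice has oscillation exactly $\delta_0$, and Lemma~\ref{lem:small} gives $\max F_\varepsilon\circ\gamma\ge c\varepsilon\delta_0^4$.
\end{proof}

\subsection{Morse Index Upper Bound}

\begin{lemma}\label{lem:index}
Let $J\in C^2(\mathcal X)$ satisfy the Palais-Smale condition, and suppose that $w=\inf_{\mathscr A}\max J\circ\gamma>J(p)$. Let $\gamma_l\in\mathscr A$ be a minimizing sequence, that is, $\max J\circ\gamma_l\to w$. Then $J$ has a critical point of Morse index at most $d$ which is a subsequential limit of slices $\gamma_l(t_l)$ with $J(\gamma_l(t_l))\ge w$.
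\end{lemma}

\begin{proof}
Call a slice \emph{high} if $J\ge w$ on it. Let $\mathcal L(\gamma)$ be the set of subsequential limits of high slices of $\gamma_l$ as $l\to\infty$. It is a closed subset of $\{J=w\}$. Let $\mathcal C$ be the compact set of critical points at level $w$.

\step{1}{For every minimizing sequence, $\mathcal L(\gamma)$ meets $\mathcal C$.}
Otherwise some neighborhood $\mathcal U$ of $\mathcal C$ contains no high slice of $\gamma_l$ for large $l$. Take $\Psi$ from (T1) with $\bar s=w-J(p)$. For large $l$ it moves all high slices below level $w$, and the other slices stay below that level. So $\Psi\circ\gamma_l\in\mathscr A$ has maximum less than $w$, which is impossible.

\step{2}{Every $u\in\mathcal C$ of index greater than $d$ has an open neighborhood $\mathcal U$ with the following property. For each minimizing sequence $\gamma$ there is a minimizing sequence $\gamma'$ with $\mathcal L(\gamma')\subset\mathcal L(\gamma)\setminus\mathcal U$.}
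Identify a neighborhood of $u$ with a neighborhood of $0$ in a Banach space. Choose a subspace $Y$ of dimension $d+1$ on which $D^2J(0)$ is negative definite, and a Euclidean norm $|\cdot|\ge\|\cdot\|$ on $Y$. For small $r,\kappa>0$, the ball $\{\|y\|\le r\}$ is closed in $\mathcal X$ and does not contain $p$, and on it
\[
D^2J(y)(z,z)\le-2\kappa|z|^2\quad\text{for all }z\in Y .
\]
Let $\chi(y)=r-\|y\|$ on this ball and $\chi=0$ elsewhere. Put $\mathcal U=\{\chi>0\}$.

By compactness of $I^d$, there is $s_l\in(0,1/l)$ such that every slice of $\gamma_l$ with $J\ge w-s_l$ is within distance $1/l$ of a high slice of $\gamma_l$. Where $\|\gamma_l(t)\|\le r$, let $g_l(t)\in Y$ be the gradient of $J$ at $\gamma_l(t)$ in the directions of $Y$. Extend $g_l$ continuously to $I^d$. A smooth map $I^d\to Y$ has image of measure zero. So by smoothing and translating $g_l$ we find a nowhere vanishing $\tilde g_l$ with $|\tilde g_l-g_l|\le s_l/r$. The unit vector $z_l=-\tilde g_l/|\tilde g_l|$ satisfies $g_l\cdot z_l\le s_l/r$. Define
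\[
\gamma_l'(t)=\gamma_l(t)+\chi(\gamma_l(t))\,z_l(t),
\]
where slices outside $\mathcal U$ are not moved. The segment from $\gamma_l(t)$ to $\gamma'_l(t)$ stays in the closed ball. Thus $\gamma_l'\in\mathscr A$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
J(\gamma_l'(t))\le J(\gamma_l(t))+s_l-\kappa\,\chi(\gamma_l(t))^2 .
\end{equation}
In particular $\gamma'$ is minimizing.

Suppose high slices $\gamma_l'(t_l)$ converge to $y$ along a subsequence. By \eqref{eq:taylor}, $\chi(\gamma_l(t_l))\to0$. Hence $\gamma_l(t_l)\to y$ and $y\notin\mathcal U$. Also by \eqref{eq:taylor}, $J(\gamma_l(t_l))\ge w-s_l$. So $y\in\mathcal L(\gamma)$ by the choice of $s_l$.

\step{3}{Conclusion.}
Suppose every point of the compact set $\mathcal L(\gamma)\cap\mathcal C$ had index greater than $d$. Cover this set by finitely many neighborhoods from Step 2, and apply Step 2 to each in turn. The resulting minimizing sequence contradicts Step 1.
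\end{proof}

\subsection{Construction of Critical Points with Bounded Energy}

\begin{prop}\label{prop:sequence}
For almost every $\lambda\in(0,1)$ there are positive numbers $\varepsilon_j\to0$ and critical points $u_j\in\mathcal X$ of $F_{\varepsilon_j}$, of Morse index at most $k_0-2$, such that
\begin{equation}\label{eq:sequence}
\osc_Du_j>\delta_0,\qquad\sup_jE(u_j)<\infty,\qquad\varepsilon_j\int_D|\nabla u_j|^4\to0 .
\end{equation}
The images $u_j(D)$ lie in a fixed compact set.
\end{prop}

\begin{proof}
Let $P(u)=\frac14\int|\nabla u|^4$. For integers $j\ge0$ put
\[
J_{j,\lambda}(u)=\frac{E(u)}\lambda+\int_Du^*\omega+\ee^{-j\lambda}P(u),\qquad
\mathbf W_j(\lambda)=\inf_{\gamma\in\mathscr A}\max J_{j,\lambda}\circ\gamma .
\]
Then $\lambda J_{j,\lambda}=F_{\varepsilon_j}$ with $\varepsilon_j=\lambda\ee^{-j\lambda}$. Each $\mathbf W_j$ is nonincreasing, and $0<\mathbf W_j\le\mathbf W_0$ by Lemma~\ref{lem:width}. So $\int_\alpha^1|\mathbf W_j'|\le\mathbf W_0(\alpha)$ for all $\alpha\in(0,1)$. By Fatou's lemma, for almost every $\lambda$ all the derivatives $\mathbf W_j'(\lambda)$ exist and $\liminf_j|\mathbf W_j'(\lambda)|<\infty$. Fix such a $\lambda$ and a number $\Lambda$ with $|\mathbf W_j'(\lambda)|<\Lambda$ for infinitely many $j$. We keep only these $j$.

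Fix $j$. For every small $s>0$ there is $\gamma_s\in\mathscr A$ with $\max J_{j,\lambda-s}\circ\gamma_s\le\mathbf W_j(\lambda)+\Lambda s$. Since $J_{j,\lambda}$ is convex in $\lambda$, every slice of $\gamma_s$ satisfies
\[
J_{j,\lambda}+s\big(\lambda^{-2}E+j\ee^{-j\lambda}P\big)\le J_{j,\lambda-s}\le\mathbf W_j(\lambda)+\Lambda s .
\]
So $\gamma_s$ is minimizing for $J_{j,\lambda}$ as $s\to0$, and its slices with $J_{j,\lambda}\ge\mathbf W_j(\lambda)$ satisfy
\[
\lambda^{-2}E+j\ee^{-j\lambda}P\le\Lambda .
\]
Proposition~\ref{prop:PS} and Lemma~\ref{lem:index} give a critical point $u_j$ at level $\mathbf W_j(\lambda)$, of index at most $d$, which obeys the same bound. This yields the last two statements in \eqref{eq:sequence}. The level is positive, so $u_j$ is nonconstant, and Lemma~\ref{lem:small} gives the first statement.

If $N=\R^n$, let $\K\cup\supp\omega\subset\{|y|<R\}$. For a unit vector $b$, put $\chi=(u_j\cdot b-R)_+$. Testing with $\chi b$ gives $\int(1+\varepsilon_j|\nabla u_j|^2)|\nabla\chi|^2=0$. Since $\chi=0$ on $\partial D$, it vanishes identically. Hence $|u_j|\le R$.
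\end{proof}

\section{Compactness for Critical Points of the Perturbed Functional}\label{sec:compact}

In this section we prove an estimate that is uniform in the weight $a$. We use it first to remove point singularities when $a=0$, and then to identify the limits of rescalings of $u_j$.

\subsection{Small Energy Regularity and Energy Gap}
In the next two lemmas $G_r$ means $G_r(x_0)$. We assume that $u\in W^{1,4}(G_R)$ is critical for $F_a$, and that
\begin{equation}\label{eq:weight}
\sup_{G_R}a\le16\inf_{G_R}a .
\end{equation}
The case $a\equiv0$ is allowed.

\begin{lemma}\label{lem:gehring}
There are $q>2$ and $C$, independent of $u$, $a$ and $R$, such that $\osc_{G_R}u\le\delta_0$ implies
\[
R^{1-2/q}\|\nabla u\|_{L^q(G_{R/2})}+\osc_{G_{R/2}}u\le C\Big(\int_{G_R}e_a(\nabla u)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Work in a chart containing $u(G_R)$. Let $g=e_a(\nabla u)^{1/2}$, extended by zero to $B_R(x_0)$. Consider a disk $B_{2r}(x)\subset B_R(x_0)$ which either lies in $G$ or is centered on $\partial G$. In the first case let $\bar y$ be the mean of $u$ over $G_{2r}(x)$. In the second case let $\bar y'$ be the mean of $u'$, and let $\bar y''=0$.

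Take a cut-off function $\eta\in C_c^\infty(B_{2r}(x))$ with $\eta=1$ on $B_r(x)$ and $|\nabla\eta|\le2/r$. Then $\eta^4(u-\bar y)$ is admissible. From \eqref{eq:first}, \eqref{eq:structure} and \eqref{eq:absorb} we obtain
\[
\int\eta^4g^2\le\frac Cr\int\eta^3\big(|\nabla u|+a|\nabla u|^3\big)|u-\bar y| .
\]
The Sobolev-Poincar\'e inequalities on $G_{2r}(x)$ give $\|u-\bar y\|_{L^2}\le C\|\nabla u\|_{L^1}$ and $\|u-\bar y\|_{L^4}\le Cr^{1/2}\|\nabla u\|_{L^2}$. With Young's inequality and \eqref{eq:weight}, this yields
\[
\int_{B_r(x)}g^2\le C\int_{G_{2r}(x)}\Big(\frac{|u-\bar y|^2}{r^2}+a\frac{|u-\bar y|^4}{r^4}\Big)\le\frac C{r^2}\Big(\int_{B_{2r}(x)}g\Big)^2 .
\]
If an arbitrary disk $B_{2r}(x)$ contains a point $x'\in\partial G$, then $B_r(x)\subset B_{3r}(x')$ and $B_{6r}(x')\subset B_{8r}(x)$. So the hypothesis of (T2) holds for all disks. This gives the $L^q$ bound, and Morrey's inequality gives the bound on the oscillation.
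\end{proof}

The passage from small oscillation to small energy is a variant of the weighted scaling argument of Schoen \cite{Sc}.

\begin{lemma}[Small Energy Regularity]\label{lem:eps}
There is $\delta_1>0$, independent of $u$, $a$ and $R$, such that $\int_{G_R}e_a(\nabla u)\le\delta_1$ implies $\osc_{G_{R/4}}u\le\delta_0$ and
\begin{equation}\label{eq:eps}
R^{1-2/q}\|\nabla u\|_{L^q(G_{R/8})}\le C\Big(\int_{G_R}e_a(\nabla u)\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(x)=R-|x-x_0|$, and consider the statement
\[
(\ast_s)\qquad|u-u(x)|\le\delta_0/16\ \text{ on }G_{s\rho(x)}(x),\ \text{ for every }x\in G_R .
\]
It holds for small $s$, because $u$ is uniformly continuous. Suppose it holds for some $s\le1/8$. On $G_{4s\rho(x)}(x)$ we have $\rho\ge\rho(x)/2$. Each point of this set is reached from $x$ in eight steps of length less than $s\rho(x)/2$, and $(\ast_s)$ applies to each step. So $u$ has oscillation at most $\delta_0$ on this set. By Lemma~\ref{lem:gehring}, its oscillation on $G_{2s\rho(x)}(x)$ is at most $C\delta_1^{1/2}$. Choose $\delta_1$ to make this at most $\delta_0/16$. Then $(\ast_{2s})$ holds.

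By induction $(\ast_{1/4})$ holds. Take $x=x_0$ in it, and apply Lemma~\ref{lem:gehring} on $G_{R/4}$.
\end{proof}

\begin{coro}[Energy Gap]\label{cor:gap}
Every nonconstant $\lambda H$-disk or $\lambda H$-sphere $v$ has $\int|\nabla v|^2>\delta_1$.
\end{coro}

\begin{proof}
Otherwise parametrize $v$ conformally over $G$ and let $R\to\infty$ in \eqref{eq:eps} with $a=0$.
\end{proof}

\subsection{Removability of Isolated Singularities}
Interior and boundary punctures are treated together. As in \cite[Section 5.3]{GZ}, which builds on \cite{Ch26}, the geometric input is that each short arc around a boundary puncture has both ends on $\K$.

\begin{prop}\label{prop:remove}
Let $v\in C^2(G_1(0)\setminus\{0\})$ be critical for $F_0=E^{\lambda\omega}$, with $E(v)<\infty$. Then $v$ extends to a $C^2$ critical map on $G_1(0)$.
\end{prop}

\begin{proof}
Write $z=-\ee^{-(t+\ii\theta)}$, where $\theta\in S^1=\R/2\pi\mathbb Z$ if $G=\C$, and $\theta\in[0,\pi]$ if $G=\HH$. Let $m(t)$ be the maximum over $\theta$ of $(|v_t|^2+|v_\theta|^2)^{1/2}$. Lemma~\ref{lem:eps} and a rescaled Proposition~\ref{prop:reg}(1) give, for large $t$,
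\begin{equation}\label{eq:m}
m(t)^2\le C\int_{t-1}^{t+1}\!\!\int\big(|v_t|^2+|v_\theta|^2\big).
\end{equation}
So $m(t)\to0$, and $m^2$ is integrable near $t=\infty$.

The function $\langle v_z,v_z\rangle$ is holomorphic by \eqref{eq:interior}, and it is real on $\partial G$ by the boundary condition. It is integrable, so after reflection it has at most a simple pole at $0$. In the new coordinates this gives
\begin{equation}\label{eq:hopf}
\big||v_t|-|v_\theta|\big|\le C\ee^{-t/2}.
\end{equation}

Let $T\ge1$, to be fixed below. For large integers $l$, the map $v$ sends the region $(l-1)T\le t\le(l+2)T$ into a chart. Define $\psi$ there by \eqref{eq:psi}, with $(x^1,x^2)=(t,\theta)$. If $G=\HH$, then $\psi$ is real for $\theta=0,\pi$, and we extend it by $\psi(t,-\theta)=\overline{\psi(t,\theta)}$. In both cases $\psi$ is a Lipschitz function on a piece of $\R\times S^1$ and satisfies \eqref{eq:dbar}. In Steps 1 and 2, $C$ is independent of $T$ and $l$.

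\step{1}{On this region, for large $l$,}
\begin{equation}\label{eq:poincare}
m(t)^2\le C\int_{S^1}|\psi_\theta|^2\,d\theta+C\ee^{-t}.
\end{equation}
Let $b(t)$ be the oscillation in $\theta$ of the coordinate vector $(v_t,v_\theta)$. Since $v_t-\ii v_\theta=M(v)^{-1}\psi$, we have $b\le C\|\psi_\theta\|_{L^2(S^1)}+Cm^2$.

If $G=\C$, then $v_\theta$ has mean zero, so $|v_\theta(t,0)|\le Cb$. If $G=\HH$, then $v''$ vanishes at $\theta=0,\pi$, so $v''_\theta$ has mean zero. Hence the component of $v_\theta(t,0)$ normal to $\K$ has length at most $Cb$. Its tangential component has length at most $\lambda|v_t(t,0)|$, by the boundary condition and \eqref{eq:comass}. With \eqref{eq:hopf} we get, in both cases,
\[
(1-\lambda)|v_\theta(t,0)|\le Cb+C\ee^{-t/2}.
\]
By \eqref{eq:hopf} and the definition of $b$, it follows that $m\le Cb+C\ee^{-t/2}$. Since $m\to0$, the term $Cm^2$ in the bound for $b$ can be absorbed. This proves \eqref{eq:poincare}.

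\step{2}{The function $m$ decays exponentially.}
Let $\eta(t)$ equal $1$ on $[lT,(l+1)T]$, vanish outside $[(l-1)T,(l+2)T]$, and be linear in between. By (T3) and \eqref{eq:dbar},
\[
\iint\eta^2|\psi_\theta|^2\le\iint|\dbar(\eta\psi)|^2\le C\int_{(l-1)T}^{(l+2)T}(T^{-2}+m^2)\,m^2\,dt .
\]
Put $I_l=\int_{lT}^{(l+1)T}m^2$. Fix $T$ large. For all large $l$, \eqref{eq:poincare} then gives
\[
I_l\le\tfrac16(I_{l-1}+I_l+I_{l+1})+C\ee^{-(l-1)T}.
\]
So the finite sums $S_l=\sum_{i\ge l}I_i$ satisfy $S_l\le\frac12S_{l-1}+C\ee^{-(l-1)T}$, and they decay exponentially. By \eqref{eq:m}, so does $m$.

\step{3}{Conclusion.}
In the original coordinate, $|\nabla v(z)|=O(|z|^{\alpha-1})$ for some $\alpha>0$. So $v$ extends continuously to $0$, and near $0$ it lies in $W^{1,s}$ for some $s>2$. Cutting off a smooth admissible $\varphi$ inside $B_r(0)$ changes $\delta F_0(v)(\varphi)$ by at most $C_\varphi\int_{G_r(0)}(r^{-1}|\nabla v|+|\nabla v|^2)$. This tends to zero with $r$. Thus \eqref{eq:weak} holds across $0$, and Proposition~\ref{prop:reg} applies.
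\end{proof}

\subsection{Limits of Rescaled Critical Points}
Fix $\lambda$ and $u_j$ as in Proposition~\ref{prop:sequence}.

\begin{defi}
A \emph{rescaling} is a sequence of M\"obius transformations $\phi_j$ of one of two types.
\begin{enumerate}
\item Disk type, with $G=\HH$: each $\phi_j$ maps $\HH\cup\{\infty\}$ onto $D$.
\item Sphere type, with $G=\C$: $\phi_j(z)=x_j+r_jz$, where $r_j>0$ and $(1-|x_j|)/r_j\to\infty$.
\end{enumerate}
A \emph{limit} of the rescaling is a subsequential weak $W^{1,2}_{\rm loc}(G)$ limit of $v_j=u_j\circ\phi_j$.
\end{defi}

A constant sequence of disk type gives the weak limit of $u_j$. The other rescalings give the disk and sphere bubbles. By a change of variables, $v_j$ is critical for $F_{a_j}$ with $a_j=\varepsilon_j|\phi_j'|^{-2}$, and
\begin{equation}\label{eq:rescaled}
\sup_j\int|\nabla v_j|^2<\infty,\qquad\int a_j|\nabla v_j|^4\to0 .
\end{equation}

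Let $\Sigma\subset G$ be finite. A \emph{test field} is a smooth map $Z(x,y)\in T_yN$ with compact support in $(G\setminus\Sigma)\times N$ which is tangent to $\K$ on $\partial G\times\K$. For a map $v$, let $v^{sZ}(x)$ be the image of $v(x)$ under the time $s$ flow of $Z(x,\cdot)$. This variation preserves the boundary constraint. In a chart, every smooth admissible $\varphi$ supported away from $\Sigma$ has the form $Z(x,v(x))$. Indeed, one can take $Z=\zeta(y)\sum_\mu\varphi^\mu(x)\partial_{y^\mu}$ with a cut-off function $\zeta$.

\begin{prop}\label{prop:limit}
A nonconstant limit $v$ of a rescaling extends to a branched immersed $\lambda H$-disk or $\lambda H$-sphere on $G\cup\{\infty\}$. Moreover, there are a subsequence and a finite set $\Sigma\subset G$ such that every test field $Z$ satisfies
\begin{equation}\label{eq:variations}
\frac{d^l}{ds^l}\Big|_{s=0}F_{a_j}(v_j^{sZ})\longrightarrow\frac{d^l}{ds^l}\Big|_{s=0}E^{\lambda\omega}(v^{sZ}),\qquad l=1,2 .
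\end{equation}
\end{prop}

\begin{proof}
Pass to a subsequence along which $v_j\rightharpoonup v$, the measures $e_{a_j}(\nabla v_j)\,dx$ converge weakly, and the poles $p_j=\phi_j^{-1}(\infty)$ converge in $\C\cup\{\infty\}$. Let $\Sigma$ consist of the atoms of mass at least $\delta_1$ of the limit measure, together with $\lim p_j$ if this point lies in $G$.

\step{1}{Uniform convergence, and $a_j\to0$.}
Each $a_j$ is constant or a multiple of $|z-p_j|^4$. So for large $j$ the ratio $\sup a_j/\inf a_j$ is bounded on each compact subset of $G\setminus\Sigma$, and \eqref{eq:weight} holds on small disks there. By Lemma~\ref{lem:eps}, $v_j$ is bounded in $W^{1,q}_{\rm loc}(G\setminus\Sigma)$. Thus $v$ lies in this space, and $v_j\to v$ locally uniformly on $G\setminus\Sigma$.

Since $v$ is nonconstant, $\int|\nabla v_j|^4$ is bounded below on some compact subset of $G\setminus\Sigma$. By \eqref{eq:rescaled}, the infimum of $a_j$ on that set tends to zero. Hence $a_j\to0$ locally uniformly on $G\setminus\Sigma$.

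\step{2}{Strong convergence in $W^{1,2}_{\rm loc}(G\setminus\Sigma)$.}
Work in a chart, on a small neighborhood $U$ of a point of $G\setminus\Sigma$. Mollify $v$, after extending $v'$ evenly and $v''$ oddly across $\partial G$. This gives smooth maps $w_j$ with $w_j''=0$ on $\partial G$ and $w_j\to v$ in $C^0\cap W^{1,2}(U)$. Since $a_j\to0$, we can let the mollification radius shrink so slowly that $\int_Ua_j|\nabla w_j|^4\to0$.

Apply \eqref{eq:monotone} to $v_j$ and $w_j$. On the right, the first term is zero and the third tends to zero. In the second, the part of $f_\xi(x,v_j,\nabla w_j)$ that is linear in $\nabla w_j$ converges strongly in $L^2$, while $\nabla(v_j-w_j)\rightharpoonup0$. The cubic part contributes at most $C\int_Ua_j(|\nabla w_j|^4+|\nabla v_j|^4)$, which tends to zero. Hence $\int\eta|\nabla v_j-\nabla w_j|^2\to0$.

\step{3}{The variations converge.}
The gradient of $v_j^{sZ}$ is an affine function of $\nabla v_j$. So the left side of \eqref{eq:variations} has the form
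\[
\int A_l(x,v_j,\nabla v_j)+a_jB_l(x,v_j,\nabla v_j).
\]
Here $A_l$ and $B_l$ are polynomials of degree at most $2$ and $4$ in the last variable. Their coefficients are continuous, independent of $j$, and compactly supported in $(G\setminus\Sigma)\times N$. By Steps 1 and 2 and \eqref{eq:rescaled}, the integral tends to $\int A_l(x,v,\nabla v)$. This is \eqref{eq:variations}.

\step{4}{Regularity of the limit.}
The case $l=1$ shows that $v$ satisfies \eqref{eq:weak} locally on $G\setminus\Sigma$. By Proposition~\ref{prop:reg}, $v$ is $C^2$ there. By Proposition~\ref{prop:remove}, it extends across $\Sigma$ and, in the coordinate $-1/z$, across $\infty$. After reflection, $\langle v_z,v_z\rangle$ is an integrable entire function, so it vanishes and $v$ is weakly conformal. By Proposition~\ref{prop:reg}(3), the open set of points near which $v$ is constant is also closed. It is therefore empty, and $v$ is branched immersed.
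\end{proof}

\section{Existence of \texorpdfstring{$H$}{H}-Disks with Free Boundary and Bounded Morse Index}\label{sec:exist}

We now combine Propositions~\ref{prop:sequence} and~\ref{prop:limit}. The first proof is written under assumption \eqref{eq:standing}, so that it can be reused in $\R^n$.

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

\begin{proof}
Let $\lambda$ and $u_j$ be as in Proposition~\ref{prop:sequence}.

\step{1}{Some rescaling has a nonconstant limit.}
We rescale as in Zalcman's lemma \cite{Za}, with oscillation in place of the derivative. Choose $x_j,y_j\in D$ to minimize $r_j=|x_j-y_j|$ subject to $|u_j(x_j)-u_j(y_j)|\ge\delta_0/4$. Since $\osc_Du_j>\delta_0$, dividing a segment into four parts shows that $0<r_j\le1/2$.

If $(1-|x_j|)/r_j\to\infty$ along a subsequence, take $\phi_j(z)=x_j+r_jz$. Otherwise let $\hat x_j\in\partial D$ be nearest to $x_j$, and take the disk type rescaling
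\[
\phi_j(z)=\hat x_j\,\frac{1+\ii r_jz}{1-\ii r_jz},\qquad\phi_j^{-1}(x)=\frac{x-\hat x_j}{\ii r_j(x+\hat x_j)} .
\]
Note that $|x_j+\hat x_j|\ge1$ and $|y_j+\hat x_j|\ge1/2$. So in both cases $\phi_j^{-1}(x_j)$ and $\phi_j^{-1}(y_j)$ stay bounded.

In both cases $|\phi_j'|\le2r_j$ on $G$, and the pole of $\phi_j$ is at distance at least $2$ from $G$. Hence on each $G_{1/4}(x)$, for large $j$, the map $v_j$ has oscillation at most $\delta_0/4$ and $a_j$ satisfies \eqref{eq:weight}. By Lemma~\ref{lem:gehring}, a subsequence of $v_j$ converges locally uniformly on all of $G$. The limit has oscillation at least $\delta_0/4$.

\step{2}{The list of all nonconstant limits.}
Call two rescalings $\phi_j,\tilde\phi_j$ \emph{independent} if $\phi_j^{-1}\circ\tilde\phi_j$ has no convergent subsequence in the M\"obius group. In that case the matrices of these maps, scaled to norm one, subconverge to a matrix of rank one. So $\phi_j^{-1}\circ\tilde\phi_j$ subconverges to a constant $z_0$, locally uniformly away from one point $\tilde z_0$. Add $z_0$ and $\tilde z_0$ to the respective finite sets $\Sigma$ and $\tilde\Sigma$, when they lie in $G$ and $\tilde G$. Then, for compact sets $A\subset G\setminus\Sigma$ and $\tilde A\subset\tilde G\setminus\tilde\Sigma$,
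\begin{equation}\label{eq:disjoint}
\phi_j(A)\cap\tilde\phi_j(\tilde A)=\emptyset\quad\text{for large }j .
\end{equation}

Suppose that pairwise independent rescalings $\phi_j^1,\dots,\phi_j^m$ have nonconstant limits $v^1,\dots,v^m$ along a common subsequence. By Proposition~\ref{prop:limit}, each $v^i$ is a branched immersed $\lambda H$-disk or $\lambda H$-sphere. By Corollary~\ref{cor:gap} and \eqref{eq:disjoint}, $m\delta_1\le2\sup_jE(u_j)$. Choose the subsequence and the rescalings so that $m$ is maximal. By Step 1, $m\ge1$.

Consider any other rescaling with a nonconstant limit along a further subsequence. By maximality it is not independent of some $\phi_j^i$, so its limit is a M\"obius reparametrization of $v^i$. Thus $v^1,\dots,v^m$ is the list of all nonconstant disks and spheres that the sequence produces.

\step{3}{The total Morse index.}
Let $G^i$ and $\Sigma^i$ be the domain and the finite set belonging to $v^i$, enlarged as in Step 2. Since $v^i$ is $C^2$ on $G^i\cup\{\infty\}$, the form $\delta^2E^{\lambda\omega}(v^i)$ is continuous for the $W^{1,2}$ norm on this compact surface.

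The fields $Z(\cdot,v^i)$, with $Z$ a test field, are dense among the $W^{1,2}$ fields along $v^i$ that are tangent to $\K$ on the boundary. To see this, use a partition of unity to work in a chart, and mollify as in Step 2 of Proposition~\ref{prop:limit}. Then multiply by logarithmic cut-off functions at the points of $\Sigma^i\cup\{\infty\}$, as in Micallef-Moore \cite{MM}.

Hence for every integer $0\le d_i\le\Ind(v^i)$ there is a $d_i$-dimensional space $\mathcal Z_i$ of test fields on which the right side of \eqref{eq:variations}, with $l=2$, is negative definite. For $Z\in\mathcal Z_i$ and large $j$, define a tangent vector to $\mathcal X$ at $u_j$ by
\[
V_j^Z(x)=Z\big((\phi_j^i)^{-1}(x),u_j(x)\big).
\]
Because $u_j$ is critical, the left side of \eqref{eq:variations} equals $\delta^2F_{\varepsilon_j}(u_j)(V_j^Z,V_j^Z)$. These are quadratic forms on the finite-dimensional space $\mathcal Z_i$, and they converge to a negative definite form. So they are negative definite for large $j$. In particular, $Z\mapsto V_j^Z$ is injective.

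By \eqref{eq:disjoint}, fields belonging to different $i$ have disjoint supports, and so they are orthogonal for $\delta^2F_{\varepsilon_j}(u_j)$. Therefore $d_1+\dots+d_m$ is at most the index of $u_j$, which is at most $k_0-2$. This proves \eqref{eq:total}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
We follow the barrier method of \cite[Sections 5.2 and 6.2]{GZ}: pull $\omega$ back, cut it off, and translate the barrier to exclude spheres. Here the barrier is applied only to the conformal limit, which shortens the construction.

\begin{proof}
Let $\rho$ be the distance to $\overline{\Omega'}$, and let $\kappa=\max_{\partial\Omega'}\kappa_{n-1}$. Write points outside $\overline{\Omega'}$ as $y+t\mathbf n(y)$, where $y\in\partial\Omega'$, $t>0$ and $\mathbf n$ is the outer unit normal. Put $\Theta=(1+t\kappa_1)(1+t\kappa_2)$, with the curvatures taken at $y$.

\step{1}{A maximum principle.}
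The form $\nabla^2\rho+\kappa\,d\rho\otimes d\rho$ has eigenvalues $\kappa_i/(1+t\kappa_i)$ and $\kappa$. The two smallest add up to at least $\Lambda_0/\Theta$. So a weakly conformal $C^2$ map $w$ satisfies, where $\rho(w)>0$,
\[
\Delta\ee^{\kappa\rho(w)}\ge\kappa\ee^{\kappa\rho(w)}\Big(\frac{\Lambda_0}{\Theta}\frac{|\nabla w|^2}2+\mathbf n\cdot\Delta w\Big).
\]
Let $w$ be a branched immersed sphere, or a branched immersed disk with boundary in $\overline{\Omega'}$. Suppose that
\begin{equation}\label{eq:barrier}
|\mathbf n\cdot\Delta w|<\frac{\Lambda_0}{\Theta}\frac{|\nabla w|^2}2\quad\text{wherever $\rho(w)>0$ and $\nabla w\ne0$.}
\end{equation}
Then the image of $w$ lies in $\overline{\Omega'}$. Otherwise the subharmonic function $\ee^{\kappa\rho(w)}$ would be constant near an interior maximum, whereas its Laplacian is positive away from the isolated branch points.

\step{2}{Truncation of $\omega$.}
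Choose $t_0,s_0>0$ so small that
\[
A:=\Big(\sup_{\rho\le t_0}|H|+s_0\sup_{\rho\le t_0}|\omega|\Big)(1+\kappa t_0)^2<\Lambda_0 .
\]
Take smooth functions $\ell,\chi$ on $[0,\infty)$ as follows. The function $\ell$ equals $t$ near $0$, and $0\le\ell'\le1$ and $\ell\le t_0$. The function $\chi$ has compact support and equals $1$ near $0$, and $0\le\chi\le1$ and $|\chi'|\le s_0$. Let $\Pi$ be the identity on $\overline{\Omega'}$, and let $\Pi(y+t\mathbf n)=y+\ell(t)\mathbf n$. Then
\[
\tilde\omega=\chi(\rho)\,\Pi^*\omega
\]
is a compactly supported $C^2$ form that equals $\omega$ near $\overline{\Omega'}$.

The differential of $\Pi$ multiplies $\mathbf n$ by $\ell'$, and the $i$th principal direction by $(1+\ell\kappa_i)/(1+t\kappa_i)$. So it multiplies areas in $\mathbf n^\perp$ by at most $(1+\kappa t_0)^2/\Theta$. For $X,Y\perp\mathbf n$ we have
\[
d\tilde\omega(\mathbf n,X,Y)=\chi\ell'\,d\omega(\mathbf n,d\Pi X,d\Pi Y)+\chi'\,\omega(d\Pi X,d\Pi Y).
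\]
Hence
\begin{equation}\label{eq:normal}
|d\tilde\omega(\mathbf n,\cdot,\cdot)|\le A/\Theta<\Lambda_0/\Theta .
\end{equation}

\step{3}{Conclusion.}
We have $\pi_n(\R^n,\K)\cong\pi_{n-1}(\K)\ne0$. Apply Section~\ref{sec:proof1} to $\tilde\omega$ with $k_0=n$. For almost every $\lambda$ it gives a nonconstant branched immersed disk or sphere $v$, critical for $E^{\lambda\tilde\omega}$ and of index at most $n-2$. Since $\mathbf n\cdot\Delta v=\lambda\,d\tilde\omega(\mathbf n,v_{x^1},v_{x^2})$, inequality \eqref{eq:normal} gives \eqref{eq:barrier}. So $v$ lies in $\overline{\Omega'}$. Near this set $\tilde\omega=\omega$, so $v$ is critical for $E^{\lambda\omega}$, with the same index.

Suppose $v$ were a sphere. Choose $b\in\R^n$ so that $w=v+b$ has $0<\max\rho(w)\le t_0$. Where $\rho(w)>0$ we have $\Theta\le(1+\kappa t_0)^2$, and therefore
\[
|\Delta w|\le|H(v)|\,\frac{|\nabla w|^2}2\le\frac A\Theta\,\frac{|\nabla w|^2}2 .
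\]
So \eqref{eq:barrier} holds for $w$, and Step 1 contradicts $\max\rho(w)>0$. Thus $v$ is a disk.
\end{proof}

\end{document}
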